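\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\bla}{\mbox{\textvisiblespace}}

\title{Computing the automorphism group of a Toeplitz subshift by summing its holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Salo's theorem that a certain Toeplitz subshift of subquadratic complexity has the automorphism group
\[ (\langle (5/2)^i \;|\; i \in \N \rangle, +) = (\Z[1/2], +), \]
which is not finitely generated. The rational number attached to an endomorphism is the average distance by which it moves the holes of a skeleton. The proof covers Salo's whole family of examples, with fewer hypotheses.
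\end{abstract}

\section{Introduction}

A subshift is a closed set of two-way infinite sequences over a finite alphabet which the left shift $\sigma$ maps onto itself. Its continuous self-maps that commute with $\sigma$ are its endomorphisms, and the invertible ones make up its automorphism group. A basic problem is to determine this group for a given subshift.

For full shifts and mixing subshifts of finite type the group is very large \cite{He69,BoLiRu88}. It is much smaller when the subshift has few words. Cyr and Kra \cite{CyKr15}, and independently Donoso, Durand, Maass and Petite \cite{DoDuMaPe16}, proved that it is virtually $\Z$ for an infinite minimal subshift of linear complexity. For a transitive subshift of subquadratic complexity, every automorphism has a nonzero power that is a power of the shift \cite{CyKr16}.

Salo \cite{Sa17} showed that in the subquadratic case the group need not be finitely generated, even if the subshift is minimal. Donoso, Durand, Maass and Petite \cite{DoDuMaPe17} later obtained Toeplitz subshifts with this property and with complexity $O(n^{1+\epsilon})$, for every $\epsilon > 0$. Salo's result also identifies the group exactly, and it is this exact statement that we reprove (see Theorem~\ref{thm:Main} for the general form).

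\begin{theorem}[Salo]
\label{thm:Exists}
The Toeplitz subshift generated by the partial word $1 \bla 0 \bla 0$ has $O(n^{1.757})$ words of length $n$. All its endomorphisms are automorphisms, and they form a group isomorphic to
\[ (\langle (5/2)^i \;|\; i \in \N \rangle, +) \leq (\Q, +), \]
with $\sigma$ corresponding to $1$.
\end{theorem}

The difficulty is to show that there are no endomorphisms besides the expected ones. In \cite{Sa17} this is done by desubstituting an endomorphism until its radius is small. That requires a theory of independence for Toeplitz subshifts, an analysis of the endomorphisms that recur under desubstitution, and a normal form for the elements of the group.

We replace these steps with one sum. At level $k$, a point of the subshift has $2^k$ holes in each period of length $5^k$. An endomorphism translates this set of holes by a $5$-adic integer $-c$, and so changes the sum of their positions by $-2^k c$ modulo $5^k$. On the other hand, if its radius is $R$, then no hole moves by more than $R$. Thus $2^k c$ is congruent modulo $5^k$ to an integer of size at most $2^k R$. Since $2^k$ grows more slowly than $5^k$, this forces $c \in \Z[1/2]$.

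The other ingredients are known, although we prove all of them. The subshifts and the maps $\sigma_k$ of Lemma~\ref{lem:Lower} are Salo's. The factor map onto an odometer and the resulting embedding of the endomorphism monoid are standard \cite{Wi84,DoDuMaPe16}. The observation that well separated holes can move only a bounded distance is due to Bu{\l}atek and Kwiatkowski \cite{BuKw90}; see also \cite{DyKaKe21}. What we add is the summation argument of Lemma~\ref{lem:Upper}, which we have not found in the literature.

\section{Preliminaries}

We let $0 \in \N$. The alphabet $S$ is finite, $S^\Z$ has the product topology, and $\sigma(y)_i = y_{i+1}$. A point $x \in S^\Z$ is \emph{Toeplitz} if every $i \in \Z$ lies in a two-way infinite arithmetic progression on which $x$ is constant. Every finite block of $x$ then repeats periodically, and the orbit closure of $x$ is a minimal subshift, called a \emph{Toeplitz subshift}.

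We write $\End(X)$ for the monoid of endomorphisms of a subshift $X$; they are not assumed to be surjective. By uniform continuity, each $f \in \End(X)$ has a \emph{radius} $R \in \N$, meaning that $f(y)_i$ is a function of the word $y_{[i-R,i+R]}$, the same function for all $y$ and $i$.

For an integer $p \geq 2$, not necessarily prime, $\Z_p = \varprojlim \Z/p^k\Z$ is the ring of $p$-adic integers. It contains $\Z$. If $q$ is coprime to $p$, then $q$ is invertible in $\Z_p$, so $\Z_p$ also contains $\Z[1/q] = \{a/q^k \;|\; a \in \Z, k \in \N\}$.

\section{Toeplitz substitutions and their holes}

A \emph{partial word} is a word over $S \cup \{\bla\}$, where the extra symbol $\bla$ is called a \emph{hole}. The following standing assumptions are in force from now on. The integers $p, q \geq 2$ are coprime, and $w = w_0 \cdots w_{p-1}$ is a partial word such that
\begin{itemize}
\item $w$ has exactly $q$ holes,
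\item $w_0$ and $w_{p-1}$ are letters, and no two holes are adjacent, and
\item $w$ contains two distinct letters.
\end{itemize}
These imply $p > 2q$. Conversely, for any coprime $p > 2q$ we can take $w = 1 (\bla 0)^q 0^{p-2q-1}$.

Let $\cdots < h(-1) < 0 < h(0) < h(1) < \cdots$ be the integers $i$ with $w_{i \bmod p} = \bla$. Then
\[ h(n+q) = h(n) + p \quad \mbox{and} \quad h(n+1) \geq h(n) + 2. \]
As $h(0) \geq 1$ and $h(-1) \leq -2$, we also have $|h(n)| > |n|$ for all $n$. So recursion on the absolute value of the coordinate defines a point $x \in S^\Z$ by
\[ x_i = w_{i \bmod p} \mbox{ for } i \notin h(\Z), \qquad x_{h(n)} = x_n \mbox{ for } n \in \Z. \]
This is the point $x(w)$ of \cite{Sa17}, obtained by writing the periodic repetition of $w$ into its own holes again and again. Let $X = X_w$ be its orbit closure.

Put $H_k = h^k(\Z)$. These sets decrease with $k$, and their intersection is empty because $|h^k(n)| \geq k$. By induction on $k$, for all $n, t \in \Z$ we have
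\begin{equation}
\label{eq:Scaling}
h^k(n + tq^k) = h^k(n) + tp^k, \quad \mbox{and hence} \quad x_{h^k(n) + tp^k} = x_{n + tq^k}.
\end{equation}

\begin{lemma}
\label{lem:Holes}
For every $k \in \N$, the following hold.
\begin{enumerate}
\item[(a)] The set $H_k$ consists of exactly $q^k$ residue classes modulo $p^k$, and its elements are at least $2^k$ apart.
\item[(b)] If $i \notin H_k$, then $x$ is constant on $i + p^k\Z$. In particular, $x$ is Toeplitz.
\item[(c)] If $i \in H_k$, then the letters $x_{i + tp^k}$, $0 \leq t < p$, are not all equal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:Scaling}, since $h$ is increasing and at least doubles distances. For (b), write $i = h^j(n)$ with $j < k$ and $n \notin h(\Z)$. Then $x_{i + tp^{j+1}} = x_{n + tpq^j} = w_{n \bmod p}$ for all $t$. For (c), write $i = h^k(n)$. The numbers $n + tq^k$ with $0 \leq t < p$ represent all residues modulo $p$, so every letter of $w$ occurs among the $x_{n+tq^k} = x_{i+tp^k}$.
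\end{proof}

\begin{definition}
For $y \in X$, let $H_k(y)$ be the set of $i \in \Z$ such that $y$ is not constant on $i + p^k\Z$. Its elements are the \emph{holes of $y$ at level $k$}. Let $s_k(y) \in \Z/p^k\Z$ be the sum of the residue classes that make up $H_k(y)$.
\end{definition}

Thus $H_k(x) = H_k$. The sum of the holes tells us where a point lies in the odometer $\Z_p$.

\begin{lemma}
\label{lem:Phase}
There is a continuous map $\pi : X \to \Z_p$ with $\pi(\sigma^n(x)) = n$ for all $n \in \Z$, such that if $y \in X$, $j \in \Z$ and $\pi(y) \equiv j \pmod{p^k}$, then
\begin{gather}
H_k(y) = H_k - j, \qquad y_i = x_{i+j} \mbox{ for all } i \notin H_k - j, \label{eq:Skeleton} \\
s_k(x) - s_k(y) \equiv q^k j \pmod{p^k}. \label{eq:Sum}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_{k,j}$ be the closure of $\{\sigma^n(x) \;|\; n \equiv j \pmod{p^k}\}$. For fixed $k$, these $p^k$ sets cover $X$. Every $y \in X_{k,j}$ satisfies $y_i = x_{i+j}$ when $i + j \notin H_k$, and has two distinct letters among the $y_{i+tp^k}$, $0 \leq t < p$, when $i + j \in H_k$. Indeed, these are closed conditions, and they hold on a dense subset of $X_{k,j}$ by Lemma~\ref{lem:Holes}. This gives \eqref{eq:Skeleton} for $y \in X_{k,j}$, and summing over the $q^k$ classes gives \eqref{eq:Sum}.

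As $q$ is coprime to $p$, \eqref{eq:Sum} shows that $y$ determines $j$ modulo $p^k$. The $p^k$ closed sets $X_{k,j}$ therefore partition $X$, and so they are also open. Since $X_{k+1,j} \subset X_{k,j}$, the rule that $\pi(y) \equiv j \pmod{p^k}$ for $y \in X_{k,j}$ defines a continuous map with the required properties.
\end{proof}

\begin{lemma}
\label{lem:Embedding}
The map $c(f) = \pi(f(x))$ is an injective homomorphism from $\End(X)$ to $(\Z_p, +)$, and $c(\sigma) = 1$.
\end{lemma}

\begin{proof}
The identity $\pi(\sigma(y)) = \pi(y) + 1$ holds on the orbit of $x$, hence on $X$. So does, in turn, the identity $\pi(f(y)) = \pi(y) + c(f)$. Thus $c(f \circ g) = c(f) + c(g)$ and $c(\sigma) = 1$.

Suppose $c(f) = c(g)$. By \eqref{eq:Skeleton}, for each $k$ the points $f(x)$ and $g(x)$ agree outside a translate of $H_k$. By Lemma~\ref{lem:Holes}(a), they differ in at most one coordinate. But a difference would repeat periodically, because $f$ and $g$ have finite radius and every block of $x$ repeats periodically. So $f(x) = g(x)$, and $f = g$ since the orbit of $x$ is dense.
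\end{proof}

\section{Groups}

As in \cite{Sa17}, let $A(p,q) = \langle (p/q)^i \;|\; i \in \N \rangle \leq (\Q,+)$.

\begin{lemma}
\label{lem:Group}
We have $A(p,q) = \Z[1/q] = \{n + m(p/q)^k \;|\; n \in \Z,\ m, k \in \N\}$, and this group is not finitely generated.
\end{lemma}

\begin{proof}
Clearly the third set lies in $A(p,q)$, which lies in $\Z[1/q]$. Given $a/q^k$, choose $m \in \N$ with $mp^k \equiv a \pmod{q^k}$. Then $a/q^k - m(p/q)^k \in \Z$, so the three sets are equal. A finitely generated subgroup of $\Q$ has bounded denominators, and $\Z[1/q]$ does not.
\end{proof}

\section{The examples and their automorphism groups}

It remains to find the image of $c$. We first construct endomorphisms, by shifting only the letters that stand in the holes of a given level.

\begin{lemma}
\label{lem:Lower}
For every $k \in \N$ there is $\sigma_k \in \End(X)$ with $c(\sigma_k) = (p/q)^k$.
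\end{lemma}

\begin{proof}
Define $\sigma_k : X \to S^\Z$ as follows. If $i \notin H_k(y)$, then $\sigma_k(y)_i = y_i$. If $i \in H_k(y)$, then $\sigma_k(y)_i = y_{i'}$, where $i'$ is the next element of $H_k(y)$ after $i$. This map commutes with $\sigma$. It is continuous because $y \mapsto H_k(y)$ is locally constant, by Lemma~\ref{lem:Phase}.

Choose integers $t_m$ with $t_m q^k \equiv 1 \pmod{p^m}$. We claim that
\[ \sigma_k(x) = \lim_{m \to \infty} \sigma^{t_m p^k}(x). \]
At a coordinate $i \notin H_k$, all these points have the letter $x_i$. At $i = h^k(n)$, the point $\sigma_k(x)$ has the letter $x_{h^k(n+1)} = x_{n+1}$, while $\sigma^{t_m p^k}(x)$ has the letter $x_{n + t_m q^k}$ by \eqref{eq:Scaling}. By Lemma~\ref{lem:Holes}(b), these agree as soon as $n + 1 \notin H_m$. This proves the claim.

It follows that $\sigma_k(x) \in X$, and so $\sigma_k(X) \subset X$. Finally, $c(\sigma_k) = \lim_m t_m p^k = (p/q)^k$ in $\Z_p$, by the continuity of $\pi$.
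\end{proof}

The next lemma is the main step.

\begin{lemma}
\label{lem:Upper}
For every $f \in \End(X)$, we have $c(f) \in \Z[1/q]$.
\end{lemma}

\begin{proof}
Let $R$ be a radius of $f$, let $y = f(x)$, and write $c = c(f) = \pi(y)$. Choose $K$ such that $2R < 2^k$ and $2Rq^{k+1} < p^k$ for all $k \geq K$, and consider any such $k$.

Every $i \in H_k(y)$ is within distance $R$ of some $\phi(i) \in H_k$. Otherwise the block $x_{[i-R,i+R]}$ would repeat with period $p^k$, and so would the letter $y_i$. Now $H_k(y)$ is a translate of $H_k$, and in each of these sets the elements are more than $2R$ apart. Hence $\phi(i)$ is unique, $\phi$ is injective, and $\phi(i + p^k) = \phi(i) + p^k$. So $\phi$ induces an injection from the $q^k$ residue classes of $H_k(y)$ to the $q^k$ residue classes of $H_k$, and this must be a bijection. By \eqref{eq:Sum}, the integer
\[ a_k = \sum_{i \in H_k(y) \cap [0, p^k)} (\phi(i) - i) \]
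therefore satisfies
\[ |a_k| \leq Rq^k \quad \mbox{and} \quad a_k \equiv s_k(x) - s_k(y) \equiv q^k c \pmod{p^k}. \]

Comparing two consecutive levels, we see that $a_{k+1} - qa_k$ is divisible by $p^k$ and has absolute value at most $2Rq^{k+1} < p^k$. So it is zero, and $a_k/q^k = a_K/q^K$ for all $k \geq K$. Thus $c \equiv a_K/q^K \pmod{p^k}$ for all $k \geq K$, which means that $c = a_K/q^K$.
\end{proof}

\begin{theorem}
\label{thm:Main}
Let $q \geq 2$ and $p > 2q$ be coprime, and let $w$ satisfy the standing assumptions, for instance $w = 1 (\bla 0)^q 0^{p-2q-1}$. Then the endomorphism monoid of the Toeplitz subshift $X_w$ is isomorphic to the group $A(p,q)$, by an isomorphism that sends $\sigma$ to $1$ and $\sigma_k$ to $(p/q)^k$. In particular, every endomorphism of $X_w$ is an automorphism.
\end{theorem}

\begin{proof}
The homomorphism $c$ is injective by Lemma~\ref{lem:Embedding}, and its image lies in $\Z[1/q]$ by Lemma~\ref{lem:Upper}. By Lemma~\ref{lem:Lower}, the image contains $c(\sigma^n \circ \sigma_k^m) = n + m(p/q)^k$ for all $n \in \Z$ and $m, k \in \N$. By Lemma~\ref{lem:Group}, it is exactly $A(p,q)$.
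\end{proof}

\begin{corollary}
The automorphism group of the minimal subshift $X_w$ is not finitely generated.
\end{corollary}

\subsection{Comparisons and complexity}

The main theorem of \cite{Sa17} is the case of Theorem~\ref{thm:Main} in which $p$ is prime. The words used there are also required to give a subshift with no endomorphism of radius $0$ other than the identity. Neither restriction is needed above.

The final section of the arXiv version of \cite{Sa17} raises the question whether the group can be seen in a simple way from the fibers over the maximal equicontinuous factor. The proof of Lemma~\ref{lem:Upper} gives an answer in terms of the holes, which are the only coordinates where two points of a fiber of $\pi$ can differ. It shows that $c(f) = a_k/q^k$ for all large $k$, so $c(f)$ is the average displacement of the $q^k$ holes in a period.

For Toeplitz subshifts of subquadratic complexity, \cite[Theorem~3.2]{DoDuMaPe17} shows that the automorphism group is generated, modulo torsion, by roots of the shift. This rests on the theorem of Cyr and Kra \cite{CyKr16}. Lemma~\ref{lem:Upper} uses no bound on the complexity, and it determines the possible denominators as well.

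To finish the proof of Theorem~\ref{thm:Exists}, we count words. The complexity of such Toeplitz points was computed by Cassaigne and Karhum\"aki \cite{CaKa97}; we include the upper bound for completeness.

\begin{lemma}
The subshift $X_w$ has $O(\ell^\alpha)$ words of length $\ell$, where $\alpha = \log p / \log(p/q)$.
\end{lemma}

\begin{proof}
Let $\lambda = p/q > 2$. The function $h(n) - \lambda n$ has period $q$, so its absolute value is bounded by some integer $B$. By induction,
\[ |h^k(n) - \lambda^k n| \leq B(1 + \lambda + \cdots + \lambda^{k-1}) \leq B\lambda^k. \]
Choose $k$ with $\ell \leq \lambda^k < \lambda\ell$. If $|h^k(m) - h^k(n)| < \ell$, then $|m - n| \leq 2B + 1$, so any $\ell$ consecutive integers include at most $2B+2$ elements of $H_k$. By Lemma~\ref{lem:Holes}(b), a subword of $x$ of length $\ell$ is determined by its starting position modulo $p^k$ and by its letters in $H_k$. Hence there are at most $p^k |S|^{2B+2}$ such words, and $p^k = \lambda^{k\alpha} < (\lambda\ell)^\alpha$.
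\end{proof}

For $w = 1 \bla 0 \bla 0$ we have $\alpha = \log 5/\log(5/2) < 1.757$. Together with Theorem~\ref{thm:Main}, this proves Theorem~\ref{thm:Exists}.

\end{document}
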